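\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{How a recovered Hessian works in mesh adaptation\\ without a closeness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anisotropic meshes are usually generated from a Hessian recovered from a linear finite element solution.
The error bound of Kamenski and Huang for such meshes assumes that the recovered Hessian is pointwise comparable with the exact one, which has been checked only numerically.
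We remove this assumption.
For any stable recovery and meshes with $N$ elements of bounded aspect ratio, the adaptation loop reaches the error order $N^{-1/d}$ in $\mathcal{O}(\log\log N)$ steps.
With wider recovery patches, whose average number of elements does not grow with $N$, it attains their bound for large $N$ without the closeness constants.
With meshes constructed here, it attains a smaller solution-dependent factor, which we show to be optimal among all meshes.
For the Poisson equation with zero boundary data on any Lipschitz polygon or polyhedron, the resulting error is asymptotically within an absolute constant of the best error over all meshes with $N$ elements.
An explicit example shows that, without a bound on the aspect ratio, the loop with standard quadratic least squares recovery need not converge at all.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Hessian-based mesh adaptation alternates three steps: solve a boundary value problem (BVP) with linear finite elements, recover an approximation $R$ of the Hessian $H$ of the exact solution $u$, and generate a new mesh from $R$.
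Recovered Hessians converge on sufficiently structured meshes~\cite{GZZ17}, but in general not on the meshes that this loop produces~\cite{PABG11}.
Since the errors in $R$ determine the next mesh and the next mesh determines the new errors in $R$, it is not obvious that the loop gives a convergent method.

Agouzal, Lipnikov, and Vassilevski~\cite{ALV99} proved quasi-optimality of the mesh when the eigenvalues of $R^{-1}H$ are near one.
Kamenski and Huang~\cite{KH14} weakened this requirement considerably.
For a quasi-$M$-uniform mesh with $N$ elements in $d$ dimensions, with equidistribution and alignment constants $C_{eq}$ and $C_{ali}$, their main theorem gives
\begin{equation}
|u-u_h|_{H^1(\Omega)}
\le C\, C_{ali}^{\frac{d+1}{2}} C_{eq}^{\frac{d+2}{2d}}\,
\frac{C_{R+}}{C_{R-}}\, N^{-\frac1d}\,
\bigl\|\det(A)^{\frac1d}A\bigr\|_{L^{\frac{d}{d+2}}(\Omega)}^{\frac12},
\qquad A=\alpha I+|H| .
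\label{eq:KH}
\end{equation}
Here $\alpha$ is a regularization parameter, and $C_{R\pm}$ come from a \emph{closeness assumption}: pointwise upper and lower bounds for the regularized exact Hessian in terms of the recovered one.
This assumption forces $H$ to be bounded.
Three questions are left open in~\cite{KH14}: whether closeness can be proved for some recovery, whether the solution-dependent factor is optimal, and whether the regularity can be lowered towards $W^{2,2d/(d+2)}$ so as to admit corner singularities.

When $u$ is known, more can be said.
For $d=2$ and $u\in C^2(\overline\Omega)$, Mirebeau~\cite{Mir12} determined the sharp asymptotics of the gradient interpolation error on optimal meshes.
For linear elements and the $H^1$ semi-norm, his factor is equivalent to
\begin{equation}
\Phi(H)=\bigl\|\,|\det H|^{\frac1d}\bigr\|_{L^{\frac{2d}{d+2}}(\Omega)},
\label{eq:Phi}
\end{equation}
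which can be arbitrarily smaller than the factor in~\eqref{eq:KH}.
His lower bound concerns interpolation on meshes with element diameters $\mathcal{O}(N^{-1/d})$.
Parts of the theory extend to $d\ge3$~\cite[Sect.~3.6]{MirThesis}, but we know of no construction of optimal meshes there.
When $u$ is unknown, adaptive methods have been proved optimal within families of shape-regular meshes generated by bisection~\cite{BDD04,DKS16}, and such meshes do not exploit anisotropy.

In this paper we analyze the whole loop and make no closeness assumption.
The results are as follows.
\begin{itemize}
\item For any stable recovery and meshes of bounded aspect ratio, the error is $\mathcal{O}(N^{-1/d})$ after $\lceil\log_2\log_2N\rceil$ steps.
With least squares fitting on sufficiently wide patches, a bound of the form~\eqref{eq:KH} holds for large $N$ without the ratio $C_{R+}/C_{R-}$ (Theorem~\ref{thm:main}).
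For the weak formulation recovery and the two-dimensional Poisson equation, the aspect ratio is bounded automatically (Corollary~\ref{cor:WF}).
\item In every dimension the loop can attain the factor~\eqref{eq:Phi}, and no sequence of meshes does better by more than a constant.
The best error $\sigma_N(u)$ over \emph{all} meshes with at most $N$ elements behaves like $\Phi(H)N^{-1/d}$ for every $u\in W^{2,s}$ with $s>2d/(d+2)$ (Theorems~\ref{thm:lower} and~\ref{thm:optimal}).
\item Consider $-\Delta u=f$ with zero boundary data on a Lipschitz polygon or polyhedron, where $0\ne f\in L^d$.
A method that uses only $\Omega$ and $f$ produces finite element solutions $u_N$ on meshes with at most $N$ elements such that
\[
\limsup_{N\to\infty}\frac{|u-u_N|_{H^1(\Omega)}}{\sigma_N(u)}\le C_d ,
\]
where $C_d$ depends only on $d$ (Corollary~\ref{cor:poisson}).
\item The closeness assumption cannot simply be deleted from the theorem of~\cite{KH14}.
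For the model solution $u=x^2+25y^2$ of that paper, the loop with quadratic least squares recovery has stationary meshes with $N\to\infty$ on which the error is at least $1/9$ (Example~\ref{ex:diverge}).
\end{itemize}
The reason for convergence is that an inaccurate $R$ wastes elements, but the new error grows only sublinearly with the size of $R$, whereas the size of $R$ grows at most linearly with the old error.

Section~\ref{sect:onestep} bounds the error on a mesh generated from an arbitrary $R$.
Section~\ref{sect:recovery} describes the recovery methods, and Section~\ref{sect:loop} treats the loop.
The optimal factor is studied in Section~\ref{sect:optimal}.
Section~\ref{sect:examples} contains two counterexamples and Section~\ref{sect:conclusion} the conclusions.

\section{Error of the linear finite element approximation for an arbitrary recovered Hessian}
\label{sect:onestep}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz polytope, and let $u$ solve
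\begin{equation}
-\nabla\cdot(\mathbb{D}\nabla u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\label{eq:bvp}
\end{equation}
with $\mathbb{D}$ bounded and uniformly positive definite.
Throughout,
\[
p=\frac{2d}{d+2},\qquad \frac1p=\frac12+\frac1d,\qquad \theta=1-\frac p2=\frac pd\le\frac12 ,
\]
and $u\in W^{2,p}(\Omega)$.
We write $\|\cdot\|$ for the spectral norm, $|R|=\sqrt{R^2}$ for a symmetric matrix $R$, $\|\cdot\|_{p,\omega}$ for the $L^p(\omega)$ norm, and $|\cdot|_{1,\omega}$ for the $H^1(\omega)$ semi-norm.
The set is omitted when $\omega=\Omega$.
The mean of a matrix field $R$ over a simplex $K$ is $R_K$.
Constants $C_d$ and $c_d$ depend only on $d$.

All meshes are conforming and simplicial.
A mesh is \emph{$\Gamma$-regular} if $\diam(K)^d\le\Gamma|K|$ for all its elements.
The number $\Gamma$ may be very large, and it will not enter the leading terms of the sharp bounds.
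Let $\omega_K$ be the union of the elements that meet $K$.
On a $\Gamma$-regular mesh these patches have bounded overlap, and $|\omega_K|\le C|K|$.
If $\omega$ is an element or consists of a fixed number of element layers, the scale-invariant Sobolev--Poincar\'e inequality reads
\begin{equation}
\inf_{a\text{ affine}}\bigl(|v-a|_{1,\omega}+\diam(\omega)^{-1}\|v-a\|_{2,\omega}\bigr)\le C\|D^2v\|_{p,\omega}.
\label{eq:SP}
\end{equation}

Since $u$ need not be continuous for $d\ge3$, we use a variant $J_h$ of the Scott--Zhang operator~\cite{SZ90}.
For each vertex $z$ choose a $(d-1)$-face containing it, lying on $\partial\Omega$ if $z$ does.
Let $(J_hv)(z)$ be the value at $z$ of the $L^2$ projection of $v$ onto the quadratic polynomials on that face, and let $J_hv$ be piecewise linear.
On quadratics $J_h$ coincides with the nodal interpolant $\Pi_h$.
The scaled trace inequality and~\eqref{eq:SP} give $|v-J_hv|_{1,K}\le C\|D^2v\|_{p,\omega_K}$.
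Applying this to $v=u-q$, we obtain for every quadratic polynomial $q$
\begin{equation}
|u-J_hu|_{1,K}\le|q-\Pi_hq|_{1,K}+C\|H-D^2q\|_{p,\omega_K}.
\label{eq:local}
\end{equation}
The Galerkin solution $u_h$ takes the boundary values of $J_hu$, which depend only on $g$.
By C\'ea's lemma,
\begin{equation}
|u-u_h|_1\le C_0|u-J_hu|_1 ,
\label{eq:cea}
\end{equation}
where $C_0\ge1$ depends only on $\mathbb{D}$ and equals one for the Laplacian.
For $d=2$ one may use $\Pi_h$ in place of $J_h$, because $W^{2,1}$ embeds into $C^0$.

Singular solutions are handled through a \emph{weight} for $u$.
By this we mean a function $w\in L^p(\Omega)$ with $w\ge1$ and $T_0<\infty$, where
\begin{equation}
T_L=\Bigl(\int_{\{\|H\|>Lw\}}\|H\|^2w^{p-2}\,dx\Bigr)^{\frac12},\qquad L\ge0 .
\label{eq:weight}
\end{equation}
Then $T_L\to0$ as $L\to\infty$.
For $u\in H^2(\Omega)$ we take $w=1$.
Every $u\in W^{2,p}(\Omega)$ has the weight $1+\|H\|$.
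For the Poisson equation, a weight can be read off from the geometry; see~\eqref{eq:geomweight}.

\subsection{Admissible and quasi-$M$-uniform meshes}

Let $R\in L^p(\Omega)$ be a symmetric matrix field, and put $W=\|R\|_p+\|w\|_p$.
Given $N$ and $\Gamma$, we call a mesh $\cT$ \emph{admissible for $R$} if it has at most $N$ elements, is $\Gamma$-regular, and satisfies
\begin{equation}
|K|^{\frac1p}\|R_K\|+\|w\|_{p,K}\le\Gamma\,WN^{-\frac1p},\qquad\forall K\in\cT .
\label{eq:adm}
\end{equation}
The error predicted by $R$ on this mesh is the computable number
\[
e(R,\cT)=\Bigl(\sum_{K\in\cT}|q_K-\Pi_hq_K|_{1,K}^2\Bigr)^{\frac12},\qquad q_K(x)=\tfrac12x^TR_Kx .
\]

The meshes used in~\cite{Hua05,KH14} fit this description once their aspect ratio is bounded.
For $\alpha>0$ and $\beta\ge0$ let $\bar w_K=|K|^{-1/p}\|w\|_{p,K}$ and
\begin{equation}
A_K=|R_K|+\bigl(\alpha\bar w_K+\beta\|R_K\|\bigr)I,\qquad
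M_K=\det(A_K)^{-\frac1{d+2}}\|A_K\|^{\frac2{d+2}}A_K .
\label{eq:metric}
\end{equation}
For $w=1$ and $\beta=0$ this is the metric tensor of~\cite{KH14}.
With $\psi(A)=\det(A)^{1/(2d)}\|A\|^{1/2}$ we have $\det(M_K)^{1/2}=\psi(A_K)^p$.
Let $F_K'$ be the Jacobian matrix of an affine map from an equilateral simplex of unit volume onto $K$.
A mesh with at most $N$ elements is \emph{quasi-$M$-uniform}, with constants $C_{eq},C_{ali}\ge1$, if all its elements satisfy
\begin{align}
|K|\psi(A_K)^p&\le C_{eq}\frac{S^p}{N},\qquad\text{where } S^p=\sum_{K\in\cT}|K|\psi(A_K)^p,
\label{eq:equi}\\
\tfrac1d\tr\bigl((F_K')^TA_KF_K'\bigr)&\le C_{ali}|K|^{\frac2d}\det(A_K)^{\frac1d}.
\label{eq:ali}
\end{align}

\begin{lemma}[Quasi-$M$-uniform meshes]
\label{lem:M}
Suppose that the condition numbers of all $A_K$ are at most $\kappa$; for $\beta>0$ this holds with $\kappa=1+1/\beta$.
Then a quasi-$M$-uniform mesh is admissible for $R$, with $\Gamma$ depending only on $d,\kappa,\alpha,\beta,C_{eq},C_{ali}$, and
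\[
e(R,\cT)\le C_d\,C_{ali}^{\frac{d+1}2}C_{eq}^{\frac1d}\,S\,N^{-\frac1d}.
\]
\end{lemma}

\begin{proof}
The computation follows~\cite{KH14}.
Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $(F_K')^TA_KF_K'$, and let $\bar\lambda=|K|^{2/d}\det(A_K)^{1/d}$ be their geometric mean.
By~\eqref{eq:ali},
\[
\lambda_d\le dC_{ali}\bar\lambda,\qquad
\lambda_1\ge\bar\lambda^d/\lambda_d^{d-1}\ge(dC_{ali})^{1-d}\bar\lambda .
\]
Hence $(F_K')^TF_K'$ has condition number at most $\kappa(dC_{ali})^d$, which gives regularity.
Condition~\eqref{eq:adm} follows from~\eqref{eq:equi}, because $\|R_K\|+\alpha\bar w_K\le\|A_K\|\le\kappa^{1/2}\psi(A_K)$ and $S\le(1+\beta)\|R\|_p+\alpha\|w\|_p$.

Next, $\|(F_K')^{-1}\|^2\le\|A_K\|/\lambda_1$, and $\|(F_K')^TR_KF_K'\|\le\lambda_d$ since $-A_K\le R_K\le A_K$.
Transformation to the reference element yields
\[
|q_K-\Pi_hq_K|_{1,K}^2\le C_d|K|\,\|A_K\|\frac{\lambda_d^2}{\lambda_1}
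\le C_dC_{ali}^{d+1}\bigl(|K|\psi(A_K)^p\bigr)^{1+\frac2d}.
\]
By~\eqref{eq:equi}, the sum over $K$ is at most $C_dC_{ali}^{d+1}(C_{eq}S^p/N)^{2/d}S^p$.
The claim follows since $p(1+2/d)=2$.
\end{proof}

\subsection{The error bound}

We measure the distance of $R$ from $H$ only in the mean, by
\[
\rho=\Bigl(\sum_{K\in\cT}\|H-R_K\|_{p,\omega_K}^p\Bigr)^{\frac1p}.
\]

\begin{theorem}[Arbitrary recovered Hessian]
\label{thm:onestep}
Let $w$ be a weight for $u$, and let $\cT$ be admissible for $R$.
Then
\begin{align}
|u-u_h|_1&\le C\,W^\theta\,T_0\,N^{-\frac1d},
\label{eq:rough}\\
|u-u_h|_1&\le C_0\,e(R,\cT)+C\,W^\theta\bigl(L^\theta\rho^{\frac p2}+T_L\bigr)N^{-\frac1d},\qquad\forall L\ge1,
\label{eq:fine}
\end{align}
where $C$ depends only on $\Gamma$, $\Omega$, and $C_0$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\Gamma WN^{-1/p}$, so that $\varepsilon^\theta=(\Gamma W)^\theta N^{-1/d}$.
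For any matrix field $G$, H\"older's inequality gives
\[
\|G\|_{p,\omega_K}^2\le\|w\|_{p,\omega_K}^{2\theta}\int_{\omega_K}\|G\|^2w^{p-2}\,dx .
\]
By~\eqref{eq:adm} we have $\|w\|_{p,\omega_K}\le C\varepsilon$, and therefore
\begin{equation}
\sum_K\|G\|_{p,\omega_K}^2\le C\varepsilon^{2\theta}\int_\Omega\|G\|^2w^{p-2}\,dx .
\label{eq:holder}
\end{equation}
Now~\eqref{eq:rough} follows from~\eqref{eq:cea}, \eqref{eq:local} with $q=0$, and~\eqref{eq:holder} with $G=H$.

For~\eqref{eq:fine}, let $G=H$ where $\|H\|>Lw$ and $G=0$ elsewhere.
Put $t_K=\|H-R_K\|_{p,\omega_K}$ and $t_K'=\|G\|_{p,\omega_K}$.
Since $\|H-G\|\le Lw$, condition~\eqref{eq:adm} gives $t_K\le t_K'+CL\varepsilon$.
Thus either $t_K\le2t_K'$ or $t_K\le2CL\varepsilon$.
In the second case $t_K^2\le(2CL\varepsilon)^{2\theta}t_K^p$.
Together with~\eqref{eq:holder} this yields
\[
\sum_Kt_K^2\le C\varepsilon^{2\theta}\bigl(T_L^2+L^{2\theta}\rho^p\bigr).
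\]
It remains to use~\eqref{eq:cea} and~\eqref{eq:local} with $q=q_K$.
\end{proof}

\section{Stability of Hessian recovery methods}
\label{sect:recovery}

We call a recovery $u_h\mapsto R$ \emph{stable} if, on $\Gamma$-regular meshes with at most $N$ elements,
\begin{equation}
\|R\|_p\le C_S\bigl(\|H\|_p+N^{\frac1d}|u-u_h|_1\bigr),
\label{eq:stable}
\end{equation}
where $C_S$ may depend on $\Gamma$ but not on $N$ or the mesh.
This says nothing about the accuracy of $R$.
To verify it we use H\"older's inequality in the form
\begin{equation}
\Bigl(\sum_{i=1}^na_i^p\Bigr)^{\frac1p}\le n^{\frac1d}\Bigl(\sum_{i=1}^na_i^2\Bigr)^{\frac12}.
\label{eq:count}
\end{equation}

\subsection*{Local methods}

The usual methods compute symmetric nodal values $R(z)$ and interpolate them linearly.
Let $\omega_z$ be the union of the elements containing the vertex $z$.
We call a method \emph{local} if, on $\Gamma$-regular meshes,
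\begin{equation}
|\omega_z|^{\frac1p}\|R(z)\|\le C\inf_{c\in\R^d}\|\nabla u_h-c\|_{2,\tilde\omega_z},
\label{eq:localrec}
\end{equation}
where $\tilde\omega_z$ consists of a fixed number of element layers around $z$.

The weak formulation method (WF)~\cite{Dol98} uses the hat function $\phi_z$ of an interior vertex and sets
\begin{equation}
R(z)\int_\Omega\phi_z\,dx=-\int_\Omega\nabla u_h\,(\nabla\phi_z)^T\,dx .
\label{eq:WF}
\end{equation}
At a boundary vertex we copy the value from an adjacent interior vertex, or take zero if there is none.
Since $\int\nabla\phi_z\,dx=0$, the Cauchy--Schwarz inequality gives~\eqref{eq:localrec}.
The least squares methods QLS, DLF, and LLS described in~\cite[Sect.~4]{KH14} are linear in $u_h$ and vanish on affine functions.
By scaling, they satisfy~\eqref{eq:localrec} provided that their stencils have a bounded number of layers and their scaled least squares problems are uniformly well conditioned.

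\begin{lemma}
\label{lem:local}
Every local method is stable.
\end{lemma}

\begin{proof}
By~\eqref{eq:SP}, the right-hand side of~\eqref{eq:localrec} is at most $C(\|H\|_{p,\tilde\omega_z}+|u-u_h|_{1,\tilde\omega_z})$.
Moreover, $\|R\|_p^p\le\sum_z|\omega_z|\,\|R(z)\|^p$.
Apply~\eqref{eq:count} to the at most $(d+1)N$ vertices and use the bounded overlap of the patches.
\end{proof}

\subsection*{PLS: least squares fitting on wider patches}

Recovery on enlarged patches and projection onto a coarser mesh are known ways of suppressing noise; see~\cite{AV02,HTW02}.
We use the following version.
Fix a mesh $\cP_0$ of $\Omega$ that satisfies the matching condition for newest vertex bisection.
Such a mesh exists, its uniform refinements are conforming, and all simplices obtained from it by bisection are uniformly regular~\cite{Ste08}.
For $k\ge1$ and $N\ge k\,\#\cP_0$, let $\cB$ be the finest uniform refinement of $\cP_0$ with at most $N/k$ cells.
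The method PLS($k$) sets
\[
R|_P=D^2q,\qquad\text{where the quadratic $q$ minimizes }|u_h-q|_{1,P},\qquad P\in\cB .
\]
A mesh with at most $N$ elements has on average fewer than $2k$ elements per cell of $\cB$.
Let $H_\cB$ be the function equal to $H_P$ on each $P\in\cB$.

\begin{lemma}
\label{lem:PLS}
With a constant depending only on $\cP_0$, the method \textup{PLS($k$)} satisfies
\[
\|R-H\|_p\le C\bigl(k^{-\frac1d}N^{\frac1d}|u-u_h|_1+\|H-H_\cB\|_p\bigr).
\]
In particular, it is stable with $C_S$ independent of $k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:SP} there is a quadratic $q_0$ with Hessian $H_P$ and $|u-q_0|_{1,P}\le C\|H-H_P\|_{p,P}$.
Since $\nabla q$ is an orthogonal projection of $\nabla u_h$, scaling gives
\[
|P|^{\frac1p}\|R_P-H_P\|\le C|q-q_0|_{1,P}\le C|u_h-q_0|_{1,P}
\le C\bigl(|u-u_h|_{1,P}+\|H-H_P\|_{p,P}\bigr).
\]
Sum the $p$-th powers and use~\eqref{eq:count} with $n=\#\cB\le N/k$.
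\end{proof}

\section{Convergence of the adaptation loop}
\label{sect:loop}

Fix $\Gamma$ and a weight $w$ for $u$.
For a given $N\ge4$, the loop starts from any $\Gamma$-regular mesh $\cT_0$ with at most $N$ elements.
In step $\ell=0,1,\dots$ it computes the finite element solution $u_\ell$ on $\cT_\ell$, recovers $R_\ell$ from it, and takes any mesh $\cT_{\ell+1}$ that is admissible for $R_\ell$.
As in~\cite{KH14}, the mesh generator is taken as given in this section; Theorem~\ref{thm:mesh} provides one.
Put $\ell_N=\lceil\log_2\log_2N\rceil$.

\subsection{Main result}

\begin{theorem}[No closeness assumption]
\label{thm:main}
The loop has the following properties.
\begin{enumerate}
\item[(i)] For every stable recovery there is a constant $B$, independent of $N$ and of the meshes, such that
\[
|u-u_\ell|_1\le BN^{-\frac1d},\qquad\forall\ell\ge\ell_N .
\]
\item[(ii)] Let the recovery be \textup{PLS($k$)}, and let $\eta>0$.
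There is $k_0$, and for each $k\ge k_0$ there is $N_0$, such that for $N\ge N_0$ and $\ell\ge\ell_N$
\[
\|R_\ell-H\|_p\le\eta,\qquad
|u-u_{\ell+1}|_1\le C_0\,e(R_\ell,\cT_{\ell+1})+\eta N^{-\frac1d}.
\]
\item[(iii)] Let the recovery be \textup{PLS($k$)}, and let $\cT_1,\cT_2,\dots$ be quasi-$M$-uniform for the metric~\eqref{eq:metric} with fixed $\alpha,\beta>0$.
There is $k_0$, and for each $k\ge k_0$ there is $N_0$, such that for $N\ge N_0$ and $\ell>\ell_N$
\begin{equation}
|u-u_\ell|_1\le C_dC_0\,C_{ali}^{\frac{d+1}2}C_{eq}^{\frac1d}\,N^{-\frac1d}\,
\bigl\|\det(A)^{\frac1d}A\bigr\|_{L^{\frac d{d+2}}(\Omega)}^{\frac12},
\qquad A=|H|+(\alpha w+\beta\|H\|)I .
\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $x_\ell=\max\{1,N^{1/d}|u-u_\ell|_1\}$.
Stability gives $\|R_\ell\|_p+\|w\|_p\le Cx_\ell$.
Hence~\eqref{eq:rough} yields, with some $C_1\ge1$,
\[
x_{\ell+1}\le C_1x_\ell^\theta\le C_1x_\ell^{1/2}.
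\]
From~\eqref{eq:cea}, \eqref{eq:local} with $q=0$, and $p\le2$ we get $|u-u_0|_1\le C\|H\|_p$.
We may therefore assume $x_0\le C_1N$.
By induction, $x_\ell\le C_1^2(C_1N)^{2^{-\ell}}$, and this is at most $B=2C_1^3$ for $\ell\ge\ell_N$.

(ii) By Lemma~\ref{lem:PLS}, $B$ does not depend on $k$, and for $\ell\ge\ell_N$
\begin{equation}
\|R_\ell-H\|_p\le C\bigl(Bk^{-\frac1d}+\|H-H_\cB\|_p\bigr).
\label{eq:RH}
\end{equation}
The last term is at most $2\|H\|_p$, and for fixed $k$ it tends to zero as $N\to\infty$.
In particular $W$ is bounded independently of $k$, $N$, and $\ell$.
By~\eqref{eq:adm} and $w\ge1$, the elements of $\cT_{\ell+1}$ then have diameters $\mathcal{O}(N^{-1/d})$.

On this mesh, $|K|^{1/p}\|H_K-(R_\ell)_K\|\le\|H-R_\ell\|_{p,K}$, so that
\[
\rho\le C\|R_\ell-H\|_p+\operatorname{osc}(H),\qquad
\operatorname{osc}(G)=\Bigl(\sum_K\|G-G_K\|_{p,\omega_K}^p\Bigr)^{\frac1p}.
\]
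The semi-norm $\operatorname{osc}(G)$ is at most $C\|G\|_p$.
For $G$ continuous on $\overline\Omega$ it tends to zero with the largest element diameter.
By density, $\operatorname{osc}(H)\to0$ as $N\to\infty$, uniformly over the meshes.
Thus $\|R_\ell-H\|_p$ and $\rho$ become arbitrarily small if first $k$ and then $N$ is taken large.
In~\eqref{eq:fine} we choose $L$ with $CW^\theta T_L\le\eta/2$, and then $k$ and $N$ with $CW^\theta L^\theta\rho^{p/2}\le\eta/2$.

(iii) By Lemma~\ref{lem:M} the meshes are admissible with a fixed $\Gamma$, so (ii) applies.
Let $\bar R$ and $\bar w$ take the values $(R_\ell)_K$ and $\bar w_K$ on $K\in\cT_{\ell+1}$.
Then $\|\bar R-H\|_p\le\rho$.
Since $\bar w^p$ is the element-wise mean of $w^p$, we also have $\|\bar w-w\|_p^p\le\|\bar w^p-w^p\|_1\to0$.
The function
\[
\Psi(G,t)=\psi\bigl(|G|+(\alpha|t|+\beta\|G\|)I\bigr)
\]
is continuous and has linear growth, so it defines a continuous superposition operator on $L^p$.
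Hence $S=\|\Psi(\bar R,\bar w)\|_p\le2\|\psi(A)\|_p$ for large $k$ and $N$.
The positive number $\|\psi(A)\|_p$ is the last factor in~\eqref{eq:main}.
Take it as $\eta$ in (ii) and apply Lemma~\ref{lem:M}.
\end{proof}

For WF in two dimensions, the metric of~\cite{KH14} needs no modification.

\begin{corollary}[Weak formulation recovery]
\label{cor:WF}
Let $d=2$, $\mathbb{D}=I$, and $f\in L^\infty(\Omega)$.
Use the recovery \textup{WF}, an arbitrary mesh $\cT_0$, and quasi-$M$-uniform meshes for~\eqref{eq:metric} with fixed $\alpha>0$ and $\beta=0$.
Then $|u-u_\ell|_1\le BN^{-1/2}$ for all $\ell>\ell_N$.
\end{corollary}

\begin{proof}
The trace of~\eqref{eq:WF} and the Galerkin equations give $\tr R(z)\int\phi_z\,dx=-\int f\phi_z\,dx$.
Hence, on any mesh, $|\tr R|\le\|f\|_\infty$ everywhere.
The eigenvalues $r_1,r_2$ of any mean value of $R$ therefore satisfy
\[
\bigl||r_1|-|r_2|\bigr|\le|r_1+r_2|\le\|f\|_\infty .
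\]
So Lemma~\ref{lem:M} holds with $\kappa=1+\|f\|_\infty/\alpha$.
Apply Lemma~\ref{lem:local} and Theorem~\ref{thm:main}(i) to the loop started from $\cT_1$.
\end{proof}

\subsection{Remarks}

For $w=1$ and $\beta\to0$, the last factor in~\eqref{eq:main} tends to the one in~\eqref{eq:KH}.
The ratio $C_{R+}/C_{R-}$ has disappeared, the power of $C_{eq}$ is smaller, and $H$ may be unbounded.
In return, \eqref{eq:main} requires $k$ and $N$ to exceed thresholds that depend on $u$.

Convergence of the recovered Hessian is not used.
The patch size $k$ stays fixed as $N\to\infty$, and~\eqref{eq:RH} allows a persistent error of order $k^{-1/d}$.
On a small part of the domain $R_\ell$ may be arbitrarily inaccurate.

\section{The optimal solution-dependent factor}
\label{sect:optimal}

The factor $\Phi(H)$ in~\eqref{eq:Phi} never exceeds $\|\psi(|H|)\|_p$.
For $H=\diag(\epsilon,1)$ on the unit square the two are $\epsilon^{1/2}$ and $\epsilon^{1/4}$.
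As shown in~\cite{Mir12} for $d=2$, the smaller factor requires more strongly stretched elements without large angles.

\subsection{Construction of the meshes}

We fill each cell of a coarse mesh with a lattice of boxes and leave a thin transition layer along its boundary.
This patching strategy is used in two dimensions in~\cite{BBLS06,Mir12}.
Ambrosio, Brena, and Conti~\cite{ABC23} glue rotated cubic lattices in any dimension by Delaunay triangulations.
Here we keep the layer nondegenerate by rounding the lattices to integer matrices.

\begin{theorem}[Mesh generation]
\label{thm:mesh}
Let $w\ge1$ belong to $L^s(\Omega)$ for some $s>p$, and let $0<\beta\le1$.
There are $\Gamma$ and $k_1=k_1(\beta)$, depending only on $\beta$, $w$, and $\cP_0$, with the following property.
If $R$ is constant on the cells of a uniform refinement $\cB$ of $\cP_0$ with $\#\cB\le N/k_1$, then one can construct a mesh $\cT$ that is admissible for $R$ and satisfies
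\[
e(R,\cT)\le\bigl(C_d\,\Phi(R)+C_w\beta^{\frac1d}W\bigr)N^{-\frac1d}.
\]
The constant $C_w$ depends only on $w$ and $\cP_0$.
\end{theorem}

\begin{proof}
The number $k_1$ is fixed at the end, and no constant before that depends on it.

\emph{Step 1: the coarse mesh.}
Put $\varepsilon=W(k_1/N)^{1/p}$.
Starting from $\cP_0$, mark every simplex $Q$ that is not contained in a cell of $\cB$ or has $\|R\|_{p,Q}+\|w\|_{p,Q}>\varepsilon$.
Bisect the marked simplices, restore conformity, and repeat.
By the closure estimate of~\cite{BDD04,Ste08}, the number of cells exceeds $\#\cP_0$ by at most a constant times the total number of marked simplices.
We count these as in~\cite{BS67}.

Fewer than $\#\cB$ simplices are proper ancestors of cells of $\cB$.
Each bisection halves the volume, so a cell $P\in\cB$ contains at most $2(2\|R\|_{p,P}/\varepsilon)^p$ simplices with $\|R\|_{p,Q}>\varepsilon/2$.
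If $Q$ has generation $j$ and $\|w\|_{p,Q}>\varepsilon/2$, H\"older's inequality gives $\|w\|_{s,Q}^s\ge c\,\varepsilon^s2^{j(s/p-1)}$.
The number of such simplices is thus at most
\[
C\sum_{j\ge0}\min\bigl\{2^j,\ (\|w\|_s/\varepsilon)^s\,2^{-j(s/p-1)}\bigr\}\le C(\|w\|_s/\varepsilon)^p .
\]
The process therefore ends with a conforming refinement $\cP$ of $\cB$ such that
\begin{equation}
\|R\|_{p,Q}+\|w\|_{p,Q}\le\varepsilon\quad\forall Q\in\cP,\qquad
\#\cP\le C_w\frac N{k_1},\qquad\varepsilon^p\#\cP\le C_wW^p .
\label{eq:coarse}
\end{equation}

\emph{Step 2: the ideal boxes.}
For $Q\in\cP$ put $v_Q=\varepsilon|Q|^{-1/p}\ge\|R_Q\|$ and
\[
A_Q=|R_Q|+\beta v_QI,\qquad S^p=\sum_{Q\in\cP}|Q|\det(A_Q)^{\frac pd}.
\]
Then $\beta v_QI\le A_Q\le2v_QI$ and $\det A_Q\le|\det R_Q|+2^d\beta v_Q^d$.
By Minkowski's inequality and~\eqref{eq:coarse},
\begin{equation}
S\le\Phi(R)+C_w\beta^{\frac1d}W .
\label{eq:S}
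\end{equation}
Define
\[
\mu=\bigl(2\cdot4^dd!\,S^p/N\bigr)^{\frac1d},\qquad
\tau_Q=\mu\det(A_Q)^{\frac1{d+2}},\qquad
\nu=(N/\#\cP)^{\frac1d}.
\]
In the rest of the proof, $C$ and the constants implied by $\simeq$ depend only on $\beta$ and $\cP_0$.
We have $S^p\simeq\varepsilon^p\#\cP$, and hence $\tau_Q\simeq v_Q|Q|^{1/d}/\nu$.
Write $A_Q=U\Lambda U^T$ with $U$ orthogonal and $\Lambda=\diag(a_1,\dots,a_d)$.
The matrix $G_Q^0=\tau_Q^{-1}\Lambda U^T$ maps a box with sides $\tau_Q/a_i$ along the eigenvectors onto the unit cube.

\emph{Step 3: rounding.}
Let $F_Q$ map the simplex with vertices $0,e_1,\dots,e_d$ affinely onto $Q$.
The singular values of $G_Q^0F_Q'$ lie in $[\nu/C_2,C_2\nu]$ for some $C_2=C_2(\beta,\cP_0)$.
Put
\[
\delta=\frac{\beta}{4\sqrt d},\qquad m=\Bigl\lfloor\frac{\delta\nu}{dC_2}\Bigr\rfloor .
\]
By~\eqref{eq:coarse}, $m$ is as large as we wish if $k_1$ is large, and then $m\simeq\nu$.
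The matrix $G_Q^0F_Q'/m$ has singular values in $[d/\delta,C]$.
Round its entries to obtain an integer matrix $Z_Q$.
The change has norm at most $d/2$, so
\[
G_Q:=mZ_Q(F_Q')^{-1}=(I+X)G_Q^0,\qquad\|X\|\le\delta/2,\qquad\|(I+X)^{-1}-I\|\le\delta .
\]
On $Q$ we use the coordinates $y=mF_Q^{-1}(x)$ and $\xi_Q=Z_Qy$.
The \emph{boxes} of $Q$ are the preimages under $\xi_Q$ of the unit cubes of the integer grid.
In the coordinates $y$ their diameter is at most $\sqrt d\,\|Z_Q^{-1}\|\le1$.

\emph{Step 4: a conforming triangulation.}
Let $F$ be a relatively open face of $\cP$ of any dimension $0,\dots,d$.
A \emph{piece} is a nonempty set of the form
\[
F\cap\bigcap_{Q\supset F}\xi_Q^{-1}(\gamma_Q),
\]
where each $\gamma_Q$ is a relatively open face, of any dimension, of the integer grid.
The pieces are relatively open convex polytopes, and they partition $\overline\Omega$.
The closure of a piece is obtained by closing $F$ and all $\gamma_Q$.
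It is a union of pieces, because every $Q$ containing $F$ also contains the faces of $F$.
Hence the relative boundary of a piece is a union of pieces of lower dimension.
By induction on the dimension, triangulate each piece by joining the average of its vertices to the simplices of its boundary.
The result is a conforming mesh $\cT$.

On a face shared by $Q$ and $Q'$, each $y$-coordinate of $Q'$ equals $0$, some $y_i$, or $m-\sum_iy_i$.
Thus every piece in $Q$ is described in the coordinates $y$ by linear equations and inequalities with integer right-hand sides and integer coefficients bounded by $C$.
By Cramer's rule, its vertices are rational with bounded denominators.
As its diameter is at most one, their number is bounded as well.
Consequently there is an integer $n_0=n_0(\beta,\cP_0)$, independent of $m$, such that all vertices of $\cT$ in $Q$ have $y\in n_0^{-1}\Z^d$.
In these coordinates every element has diameter at most one and volume at least $n_0^{-d}/d!$.
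So $\cT$ is $C$-regular, and its elements in $Q$ have diameter at most $C|Q|^{1/d}/m$.

\emph{Step 5: interior boxes.}
Consider a closed box in the interior of $Q$.
On it $\cT$ is the barycentric subdivision, with $2^dd!$ simplices.
For each $i$, every such simplex has an edge parallel to
\[
b_i=\frac{a_i}{\tau_Q}G_Q^{-1}e_i=U\Bigl(e_i+a_i\Lambda^{-1}\bigl((I+X)^{-1}-I\bigr)e_i\Bigr).
\]
Since $|b_i-Ue_i|\le2\delta/\beta=1/(2\sqrt d)$, we have $|b_i|\le3/2$, and the matrix with columns $b_i$ has an inverse of norm at most $2$.
The derivative $b_i\cdot\nabla(q_K-\Pi_hq_K)$ vanishes at the midpoint of that edge.
Moreover $\|R_QA_Q^{-1}\|\le1$ gives $\|R_QG_Q^{-1}\|\le2\tau_Q$, so $\nabla q_K$ varies by at most $2\sqrt d\,\tau_Q$ over the box.
It follows that $|b_i\cdot\nabla(q_K-\Pi_hq_K)|\le3\sqrt d\,\tau_Q$ on $K$, and hence
\[
|\nabla(q_K-\Pi_hq_K)|\le6d\,\tau_Q .
\]
The number of interior boxes of $Q$ is at most $|Q|\,|\det G_Q|\le2^d\mu^{-d}|Q|\det(A_Q)^{p/d}$.
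All interior boxes together thus contain at most $4^dd!\,\mu^{-d}S^p=N/2$ elements.

\emph{Step 6: the transition layer.}
In the coordinates $y$, the remaining elements of $Q$ lie within distance one of $\partial Q$.
They occupy a fraction at most $C/m$ of $Q$, and by Step~4 there are at most $Cm^{d-1}$ of them.
Their total number is therefore at most $Cm^{d-1}\#\cP\le CN/m$.
On each of them, regularity gives
\[
|\nabla(q_K-\Pi_hq_K)|\le Cv_Q|Q|^{\frac1d}/m\le C\tau_Q .
\]
We now fix $k_1$ so large that $\cT$ has at most $N$ elements and
\[
e(R,\cT)^2\le\Bigl(36d^2+\frac Cm\Bigr)\sum_Q|Q|\tau_Q^2\le37d^2\mu^2S^p=C_dS^2N^{-\frac2d}.
\]
With~\eqref{eq:S} this is the asserted bound.
Finally, \eqref{eq:coarse} implies~\eqref{eq:adm} for $\Gamma\ge k_1^{1/p}$.
\end{proof}

\subsection{A lower bound for all meshes}

Let $\sigma_N(u)$ be the infimum of $|u-v|_1$ over all continuous piecewise linear functions $v$ on all meshes of $\Omega$ with at most $N$ elements.
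The size and shape of the elements are unrestricted.
The proof below uses the volume argument of quantization theory~\cite{GL00}: $\nabla v$ takes at most $N$ values.

\begin{theorem}[Lower bound]
\label{thm:lower}
For every $u\in W^{2,p}(\Omega)$,
\[
\liminf_{N\to\infty}N^{\frac1d}\sigma_N(u)\ge c_d\,\Phi(H).
\]
\end{theorem}

\begin{proof}
Assume $\Phi(H)>0$.
A $W^{1,1}$ function and its gradient agree with a $C^1$ function and its gradient outside a set of arbitrarily small measure~\cite[Sect.~6.6]{EG92}.
So there is $G\in C^1(\R^d;\R^d)$ such that the set $Y=\{x\in\Omega: G=\nabla u,\ DG=H\}$ carries at least three quarters of $\Phi(H)^p=\int_\Omega|\det H|^{p/d}\,dx$.
By Lebesgue's density theorem and Vitali's covering theorem, there are finitely many disjoint closed balls $B_j\subset\Omega$, with centers $x_j\in Y$ and $\delta_j=|\det DG(x_j)|>0$, such that
\[
|B_j\setminus Y|\le2^{-d-3}|B_j|,\qquad\|DG(x_j)^{-1}DG-I\|\le\tfrac12\ \text{ on }B_j,
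\]
and $Y\cap\bigcup_jB_j$ carries at least half of $\Phi(H)^p$.
On $B_j$ the map $G$ is bi-Lipschitz, and $2^{-d}\delta_j\le|\det DG|\le2^d\delta_j$.
In particular,
\begin{equation}
\sum_jm_j\ge2^{-p-1}\Phi(H)^p,\qquad m_j=|B_j|\,\delta_j^{p/d}.
\label{eq:mass}
\end{equation}

Let $v$ be piecewise linear on a mesh with at most $N$ elements, and put $E=|u-v|_1$.
It suffices to prove $E\ge c_d\Phi(H)N^{-1/d}$ when $E$ is below a threshold that depends only on $G$ and the balls.
Fix $j$.
Let $r$ be the radius of $B_j$, and let $B_j'$ be the concentric ball of radius $r/2$, so that $|B_j\setminus Y|\le|B_j'|/8$.

Consider first the elements $K$ that meet $B_j'$ but are not contained in $B_j$, and put $P=K\cap B_j$.
The sets $P$ with $|P\setminus Y|>|P|/2$ have total volume at most $|B_j'|/4$.
Take one of the others.
It is convex and has diameter at least $r/2$.
It contains the cones joining any cross-section orthogonal to a diameter to the endpoints of that diameter, so every such section has measure at most $2d|P|/r$.
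Since $G$ is bi-Lipschitz, there is therefore $t_j>0$, independent of $K$ and $v$, such that the subset of $P$ where $|G-\nabla v|\le t_j$ has volume at most $|P|/4$.
Hence $|u-v|_{1,P}^2\ge t_j^2|P|/4$.
These sets $P$ thus have total volume at most $4E^2/t_j^2$, which is below $|B_j'|/8$ for small $E$.

It follows that the elements contained in $B_j$ cover a subset of $Y$ of volume at least $|B_j'|/2$.
Let $N_j$ be their number.
For each $c\in\R^d$, a change of variables gives
\[
\bigl|\{x\in B_j:|G(x)-c|\le t\}\bigr|\le C_dt^d/\delta_j .
\]
Choose $t$ with $N_jC_dt^d/\delta_j=|B_j'|/4$.
Then $|\nabla u-\nabla v|>t$ on a subset of $B_j$ of volume at least $|B_j'|/4$, so
\[
|u-v|_{1,B_j}^2\ge c_d|B_j|\bigl(|B_j|\delta_j/N_j\bigr)^{\frac2d}=c_d\,m_j^{\frac2p}N_j^{-\frac2d}.
\]
Since $\sum_jN_j\le N$, H\"older's inequality yields $E^2\ge c_d(\sum_jm_j)^{2/p}N^{-2/d}$.
Now use~\eqref{eq:mass}.
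\end{proof}

\subsection{Optimality of the loop}

\begin{theorem}[Optimal factor]
\label{thm:optimal}
Let $w\in L^s(\Omega)$, $s>p$, be a weight for $u$.
Run the loop with $\cT_0=\cP_0$, the recovery \textup{PLS($k$)}, and the meshes of Theorem~\ref{thm:mesh}.
For every $\eta>0$, every sufficiently small $\beta$, every $k\ge k_0(\eta,\beta)$, and every $N\ge N_0(\eta,\beta,k)$,
\[
|u-u_\ell|_1\le\bigl(C_dC_0\,\Phi(H)+\eta\bigr)N^{-\frac1d},\qquad\forall\ell>\ell_N .
\]
Moreover, every $u\in W^{2,s}(\Omega)$ with $s>p$ satisfies
\begin{equation}
c_d\,\Phi(H)\le\liminf_{N\to\infty}N^{\frac1d}\sigma_N(u)\le\limsup_{N\to\infty}N^{\frac1d}\sigma_N(u)\le C_d\,\Phi(H).
\label{eq:twosided}
\end{equation}
\end{theorem}

\begin{proof}
Take $\beta$ with $C_0C_w\beta^{1/d}(\|H\|_p+\|w\|_p+1)\le\eta/3$.
This fixes $\Gamma$ and $k_1$, and we enlarge $\Gamma$ so that $\cP_0$ is $\Gamma$-regular.
The functional $\Phi$ is continuous on $L^p$, because $G\mapsto|\det G|^{1/d}$ is continuous and has linear growth.
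Choose $\eta'\le\min\{1,\eta/3\}$ such that $\|R-H\|_p\le\eta'$ implies $C_dC_0|\Phi(R)-\Phi(H)|\le\eta/3$.
The first claim follows from Theorem~\ref{thm:main}(ii), with tolerance $\eta'$ and $k\ge k_1$, and Theorem~\ref{thm:mesh}.
For~\eqref{eq:twosided}, apply it with $\mathbb{D}=I$ and $w=1+\|H\|$, and use Theorem~\ref{thm:lower}.
\end{proof}

For the Poisson equation, both the weight and the parameters can be chosen without knowledge of $u$.
Let $d\in\{2,3\}$, $\mathbb{D}=I$, and $g=0$.
Let $r(x)$ be the distance from $x$ to the corners ($d=2$) or edges ($d=3$) of $\Omega$, and put
\begin{equation}
w=\max\bigl\{1,\ r^{-\frac{d+2}4}\bigr\}.
\label{eq:geomweight}
\end{equation}
Let $j_N\to\infty$ arbitrarily slowly.
For all positive integers $i,j\le j_N$, run $\ell_N+1$ steps of the loop of Theorem~\ref{thm:optimal} with $\beta=1/i$ and $k=j\,k_1(\beta)$, skipping the pairs with $k\,\#\cP_0>N$.
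Among the final solutions, let $u_N$ be one with the least energy $\frac12|v|_1^2-\int_\Omega fv\,dx$.
Every mesh used has at most $N$ elements.

\begin{corollary}[Poisson equation]
\label{cor:poisson}
For every $f\in L^2(\Omega)$ we have $\limsup_{N\to\infty}N^{1/d}|u-u_N|_1\le C_d\Phi(H)<\infty$.
If $f\in L^d(\Omega)$ and $f\ne0$, then
\[
\limsup_{N\to\infty}\frac{|u-u_N|_1}{\sigma_N(u)}\le C_d .
\]
\end{corollary}

\begin{proof}
We have $w\in L^s(\Omega)$ for $s<8/(d+2)$, and $8/(d+2)>p$ for $d\le3$.
Also $w^{p-2}\le r$.
Cover $\Omega$, with bounded overlap, by balls whose radii are a small multiple of $r$.
The $H^2$ estimates in the interior and at a flat boundary give
\[
\int_\Omega r\|H\|^2\,dx\le C\int_\Omega\bigl(rf^2+r^{-1}|\nabla u|^2\bigr)\,dx .
\]
On a Lipschitz domain, $f\in L^2$ implies $u\in H^{3/2}(\Omega)$~\cite{JK95}.
The Hardy inequality $\int_{\R^2}|x|^{-1}v^2\,dx\le C\|v\|_{H^{1/2}(\R^2)}^2$~\cite{Her77} can be applied to an extension of $\nabla u$, around each corner or in the planes orthogonal to each edge.
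It shows that the right-hand side is finite.
Thus $T_0<\infty$, H\"older's inequality gives $u\in W^{2,p}(\Omega)$, and $w$ is a weight for $u$.
The energy of $v\in H_0^1(\Omega)$ differs from $\frac12|u-v|_1^2$ by a constant, so $u_N$ has the least error among the candidates.
Every fixed pair $(i,j)$ is eventually tried, and the first claim follows from Theorem~\ref{thm:optimal}.

By Theorem~\ref{thm:lower}, it remains to show that $\Phi(H)>0$ if $0\ne f\in L^d$.
In this case $u\in W^{2,d}_{\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$.
For $v$ smooth on the closure of $\Omega'\Subset\Omega$, Aleksandrov's estimate~\cite[Lemma~9.2]{GT01} gives
\[
\sup_{\Omega'}v\le\sup_{\partial\Omega'}v+C\Bigl(\int_{\Omega'}|\det D^2v|\,dx\Bigr)^{\frac1d}.
\]
By mollification it holds for $v=\pm u$.
If $\det H=0$ almost everywhere, then letting $\Omega'$ exhaust $\Omega$ gives $u=0$, which contradicts $f\ne0$.
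\end{proof}

\subsection{Remarks}

A bound with the factor $\Phi(H)$ can only be asymptotic.
For $u=x_1^2$ we have $\Phi(H)=0$, but $\sigma_N(u)>0$ because $\partial_1v$ takes at most $N$ values.

The condition $s>p$ is sharp for meshes of bounded aspect ratio.
To see this, take disjoint balls $B_j\subset\Omega$ of radii $\exp(-4^j)$, $j\ge j_0$.
Let $b_j$ be rescaled copies of one smooth bump, supported in $B_j$ and normalized by $|b_j|_1=1$.
Then $\|D^2b_j\|_p$ does not depend on $j$, so $u=\sum_jj^{-2}b_j\in W^{2,p}(\Omega)$.
In a $\Gamma$-regular mesh with at most $N=2^j$ elements, neighbors have comparable size, so all elements have volume at least $e^{-CN}$.
A piecewise linear $v$ therefore satisfies $|v|_{1,B_j}^2\le e^{CN}|B_j|\,|v|_1^2$.
For large $j$ this gives $|u-v|_1\ge\frac12j^{-2}=\frac12(\log_2N)^{-2}$.

\section{Examples}
\label{sect:examples}

The two examples below show why Theorem~\ref{thm:main} bounds the aspect ratio and widens the patches.
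Both can be computed exactly.
We solve the Poisson equation on $\Omega=(0,1)^2$ with exact solution $u=b_1x^2+b_2y^2$, and we take $w=1$.
Divide $\Omega$ into rectangles of size $h_x\times h_y$, at least three in each direction, and cut each along both diagonals.
Then $N=4/(h_xh_y)$.
Every node is either a corner or a center of a rectangle.

Let $\chi$ be the sum of the hat functions of the centers.
We claim that
\begin{equation}
u_h=\Pi_hu+c\chi,\qquad
c=\frac{b_1h_x^2+b_2h_y^2}4-\frac{(b_1+b_2)h_x^2h_y^2}{3(h_x^2+h_y^2)} .
\label{eq:exact}
\end{equation}
Indeed, on a rectangle with central hat function $\phi$, this $u_h$ is an affine function plus $\bigl(c-\frac14(b_1h_x^2+b_2h_y^2)\bigr)\phi$.
The Galerkin equation at the center follows from
\[
|\phi|_1^2=\frac{2(h_x^2+h_y^2)}{h_xh_y},\qquad\int f\phi\,dx=-\tfrac23(b_1+b_2)h_xh_y .
\]
The error $u-u_h$ is periodic, and the four corner hat functions sum to $1-\phi$ on a rectangle.
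Hence the residual at an interior corner is minus the residual at a center, which is zero.

For QLS~\cite{ZN05,KH14} at a node $z$, we fit a quadratic to the values of $u_h$ at the nine nodes
\[
z+(\xi h_x,\zeta h_y),\qquad(\xi,\zeta)\in\bigl\{(0,0),(\pm1,0),(0,\pm1),(\pm\tfrac12,\pm\tfrac12)\bigr\}.
\]
Where this stencil leaves $\overline\Omega$, we use the nearest complete stencil centered at a node of the same kind.
The fit is unique and reproduces $u$.
By symmetry, the fit to $\chi$ has the form $a_0+a_1t$ with $t=\xi^2+\zeta^2$.
The values $t=0,\frac12,1$ occur $1$, $4$, and $4$ times, so their mean is $\frac23$ and $\sum(t-\frac23)^2=1$.
Thus $a_1=4(\frac12-\frac23)=-\frac23$ at a corner.
At a center the data are complementary, and $a_1=\frac23$.
Each triangle has two corners and one center, which gives
\begin{equation}
R_K=\diag\Bigl(2b_1-\frac{4c}{9h_x^2},\ 2b_2-\frac{4c}{9h_y^2}\Bigr),\qquad\forall K .
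\label{eq:RK}
\end{equation}

All elements have the same area and the same $A_K$, so~\eqref{eq:equi} holds with $C_{eq}=1$.
Let $D_h=\diag(h_x,h_y)$, and suppose that $D_hA_KD_h$ has condition number at most $72$.
An affine map from an equilateral onto a right isosceles triangle has condition number $\sqrt3$.
Then $(F_K')^TA_KF_K'$ has condition number at most $216$, and~\eqref{eq:ali} holds with
\[
C_{ali}=\tfrac12\bigl(216^{1/2}+216^{-1/2}\bigr)<8 .
\]
In this case the mesh is \emph{stationary}: it is quasi-$M$-uniform for the Hessian recovered on it.
Finally, the variance of $x$ is $h_x^2/24$ on half of the triangles and $h_x^2/72$ on the others, and likewise for $y$.
Since $\nabla u_h$ is constant on each triangle,
\begin{equation}
|u-u_h|_1^2\ge\tfrac19\bigl(b_1^2h_x^2+b_2^2h_y^2\bigr).
\label{eq:exlower}
\end{equation}

\begin{example}[No convergence for $\beta=0$]
\label{ex:diverge}
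Let $u=x^2+25y^2$, fix $h_x=1/3$, and let $h_y\to0$.
Then $c\to h_x^2/4$, and by~\eqref{eq:RK}, uniformly for $0\le\alpha\le6$,
\[
D_h(\alpha I+|R_K|)D_h\to h_x^2\diag\bigl(\alpha+\tfrac{17}9,\ \tfrac19\bigr).
\]
The limit has condition number at most $71$.
The range of $\alpha$ includes the parameter proposed in~\cite[Sect.~3]{KH14}.
Indeed, if $r_1\le r_2$ are the eigenvalues of $|R_K|$, that parameter solves $(\alpha+r_1)(\alpha+r_2)^3=4r_1r_2^3$, so it is at most $3r_1\to17/3$.

For all small $h_y$ the mesh is therefore stationary for the metric of~\cite{KH14}, with $C_{eq}=1$ and $C_{ali}<8$.
Yet $N\to\infty$ and $|u-u_h|_1\ge1/9$ by~\eqref{eq:exlower}.
The recovery mistakes the error caused by the coarse spacing in $x$ for curvature in $y$.
Since~\eqref{eq:KH} would imply convergence, the closeness assumption fails for QLS on these meshes.
\end{example}

\begin{example}[Narrow patches can miss the anisotropy]
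\label{ex:stagnate}
Let $u=\epsilon x^2+y^2$ and $h_x=h_y$.
Then $R_K=H-\frac{1+\epsilon}{27}I$, and $|R_K|\to\frac1{27}\diag(1,53)$ as $\epsilon\to0$.
For small $\epsilon$, this isotropic mesh is stationary for all $\alpha$, $\beta$, and $N$, again with $C_{eq}=1$ and $C_{ali}<8$.
By~\eqref{eq:exlower} its error is at least $\frac23N^{-1/2}$, whereas the last factor in~\eqref{eq:main} tends to zero with $\epsilon$, $\alpha$, and $\beta$.
So Theorem~\ref{thm:main}(iii) is false if PLS($k$) is replaced by the nine-point QLS.
\end{example}

\section{Conclusion and further comments}
\label{sect:conclusion}

A closeness assumption is not needed to explain why mesh adaptation with a recovered Hessian works.
Stability of the recovery and a bound on the aspect ratio give first-order convergence.
Wider patches give the solution-dependent factor of~\cite{KH14}, and the meshes of Section~\ref{sect:optimal} give the factor $\Phi(H)$, which is optimal among all meshes up to a constant depending only on $d$.
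Corner and edge singularities are included.

The sharp bounds are asymptotic, and we have not quantified $k_0$ and $N_0$.
The construction in Theorem~\ref{thm:mesh} may need a very large $N$ before its transition layers become negligible.
For singular problems outside Corollary~\ref{cor:poisson}, a weight has to be supplied.
The examples show what the mesh conditions permit, which need not be what a particular generator does; the alignment constants reported in~\cite{KH14} are at most $2.1$.
It remains open whether the upper bound in~\eqref{eq:twosided} holds at the endpoint $s=p$, where meshes of unbounded aspect ratio would be required.

\end{document}
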